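# Growth-Optimal Test Martingales without Group Invariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** E-variables that are growth-optimal at each sample size need not factor into conditional e-variables, and so need not allow optional stopping. Grünwald, de Heide and Koolen asked when a product of conditional e-variables can be optimal up to one fixed constant at all sample sizes. We answer this for nested exponential families that satisfy a standard local limit condition, with the alternative ranging over a compact, full-dimensional set disjoint from the null. If each factor is conditioned on all past data, this is possible exactly when the sufficient statistic of the null is a cut. Otherwise the loss is at least logarithmic, and often linear, for every batch size. If we may condition on a randomized coarsening of the data, it is *always* possible. A single exact test martingale is then within a constant of the REGROW and Bayesian GRO optima at all times, without any symmetry in the model.

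## 1 Introduction and Overview

We observe i.i.d. outcomes $Y_1,Y_2,\dots$ and want to measure evidence against a composite null $\mathcal H_0$. An *e-variable* is a nonnegative statistic whose expectation is at most $1$ throughout $\mathcal H_0$. Grünwald, de Heide and Koolen (2024), henceforth GHK, showed how to choose one optimally for a given sample size $n$. To monitor evidence as it arrives, they want the sequence $S_1,S_2,\dots$ to be *sequentially decomposable* (seqdec):
$$S_n=\prod_{i\le n}E_i,\qquad \mathbf E_P[E_i\mid W_1,\dots,W_{i-1}]\le1\quad\text{for all }P\in\mathcal H_0. \tag{1}$$
Here $W_i$ is computed from $Y^i=(Y_1,\dots,Y_i)$, and $E_i\ge0$ is a function of $W^i$. We also allow $W_i$ to use auxiliary random numbers, as is customary in conformal testing. By Jensen's inequality, these do not improve the fixed-sample optima.

**Motivation.** For the $t$-test, one can divide out the scale, and the optimal e-variables then satisfy (1). Most nuisance parameters, including the one in a $2\times2$ table, come with no such symmetry. GHK (Sections 5 and 8) therefore ask for conditions on the model and the batch size under which some seqdec specification is optimal up to a fixed constant. They regard the answer as decisive for the reach of their optimality criteria.

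**Overall Contribution and Contents.** The question has two readings, because (1) may condition on the data or on a coarsening of it. Section 2 contains our main result, Theorem 1: after a suitable coarsening, the loss is bounded. Section 3 determines exactly when the loss is bounded without coarsening, which turns out to be rare. Sections 4 and 5 discuss related work and limitations. The proofs are in the appendices.

## 2 The Almost-REGROW Test Martingale

**Mathematical Preliminaries.** The model is a minimal exponential family on a standard Borel space, with densities
$$\exp\{\beta\cdot t(y)+\delta\cdot u(y)-\psi(\beta,\delta)\},\qquad \beta\in\mathbb R^d,\ \delta\in\mathbb R^r,\quad d,r\ge1.$$
Its natural parameter space is open and meets $\{\delta=0\}$. The null is $\delta=0$, and $\Omega$ denotes the rest of the model. We write $x=(t,u)$ and $T_n=\sum_{i\le n}t(Y_i)$.

Let $p^0_\gamma$ be the null density under which $t$ has mean $\gamma$. For an element $p_\theta$ of the model, put
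$$\gamma=\mathbf E_\theta t,\qquad \ell_\theta=\log(p_\theta/p^0_\gamma),\qquad K(\theta)=\mathbf E_\theta\ell_\theta=D(p_\theta\|p^0_\gamma).$$
Since log-ratios of null densities are affine in $t$,
$$\mathbf E_\theta\log(p^0_\gamma/p^0_{\gamma'})=D(p^0_\gamma\|p^0_{\gamma'}).\tag{2}$$

**Condition 1.** For every compact set of parameters there are $c,C>0$ such that, for all large $n$, $T_n$ has a density $f_{\theta,n}\le Cn^{-d/2}$, and under null parameters $f^0_{\gamma,n}(n\gamma)\ge cn^{-d/2}$. These are either continuous Lebesgue densities or mass functions on $\mathbb Z^d$. In the second case the lower bound is required only for $n\gamma\in\mathbb Z^d$.

This is what the uniform local central limit theorem provides (Bhattacharya and Rao, 1976). It holds if $t$ is lattice-valued, after an affine change of coordinates. It also holds if, on each compact parameter set, some $T_n$ has a uniformly bounded density.

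Let $\mathrm{GRO}_n(\theta)$ be the supremum of $\mathbf E_\theta\log E$ over e-variables for $Y^n$. For $\Theta_1\subset\Omega$, define the regret
$$R_n(S)=\sup_{\theta\in\Theta_1}\{\mathrm{GRO}_n(\theta)-\mathbf E_\theta\log S_n\}.$$
Its infimum over all e-variables for $Y^n$ is $R_n^*$, the value of GHK's REGROW criterion. We call $\Theta_1$ *solid* if it is nonempty, compact and equal to the closure of its interior.

**Theorem 1.** *Under Condition 1 there is a single seqdec specification $S$, satisfying (1) with equality, with the following property. For every compact $\Theta_1\subset\Omega$ there is a constant $C$ such that*
$$\mathbf E_\theta\log S_n\ \ge\ nK(\theta)-\frac r2\log n-C\qquad\text{for all }n\ge1,\ \theta\in\Theta_1.$$

The martingale property is exact and holds on the whole null. The nuisance dimension $d$ affects only the constant. Knowing $n$ in advance could improve the bound by no more than a constant:

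**Corollary 1.** *(a) If $\Theta_1$ is solid, then $R_n^*=\frac r2\log n+O(1)$ and $\sup_n\{R_n(S)-R_n^*\}<\infty$.*

*(b) Take any prior with bounded density and compact support in $\Omega$. Under its Bayes marginal, $\mathbf E\log S_n$ is within a constant of the value of the GRO e-variable for that prior, for all $n$.*

### 2.1 How the martingale is built

The target is the BIC statistic $nK(\hat\theta_n)-\frac r2\log n$ (Schwarz, 1978). We publish a record $W$ and bet on it so that our log-capital follows this target. There are three ingredients.

1. *Masking.* We publish the data after secretly altering a vanishing fraction of the outcomes. The alterations shift the apparent parameter by slightly more than $n^{-1/2}$ along a level set of $K$. This preserves the evidence and hides the fine position of $T_n$.
2. *Side information.* Whenever the sample size doubles, we publish a noisy parameter estimate. Its noise is much larger than the sampling error and much smaller than the mask. The record can then be imitated by someone who sees only the running sums $T_j$.
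3. *Padding.* Under the null, the first two steps are abandoned with high probability. We use the freed probability to fill the law of the record up to that of a reference process, under which our bets are exactly fair.

## 3 Conditioning on the Full Data

Call a specification *data-level with batch size $B$* if it has one factor for each batch of $B$ outcomes, and each factor is an e-variable given all earlier outcomes and random numbers. We evaluate it at multiples of $B$. Let $\Sigma_\theta$ and $\Sigma^0_\gamma$ be the covariance matrices of $t$ under $p_\theta$ and $p^0_\gamma$, and put
$$\chi(\theta)=d-\operatorname{tr}\{(\Sigma^0_\gamma)^{-1}\Sigma_\theta\}.$$
Following Barndorff-Nielsen (1978), we call $t$ a *cut* if the law of $t(Y)$ depends on $\theta$ only through $\gamma$.

**Theorem 2.** *Let $\Theta_1$ be solid, and let $S$ be data-level with any batch size.*

*(a) If $e^{\ell_\theta}$ is not an e-variable for some $\theta\in\Theta_1$, then $\liminf R_n(S)/n>0$.*

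*(b) Otherwise $\chi\ge0$ on $\Theta_1$, and*
$$\liminf_n \frac{R_n(S)}{\log n}\ \ge\ \frac{r+\max_{\Theta_1}\chi}{2}.$$
*If $e^{\ell_\theta}$ is an e-variable throughout a neighbourhood of $\Theta_1$, this coefficient is attained with $B=1$.*

*(c) Under Condition 1, some data-level specification has $\sup_n\{R_n(S)-R^*_n\}<\infty$ if and only if $t$ is a cut. In that case $B=1$ suffices.*

**Example 1 [$2\times2$ tables].** Let $Y=(Y_a,Y_b)$ consist of independent Bernoulli variables with means $\mu_a,\mu_b$, and test $\mu_a=\mu_b$. Here $t=Y_a+Y_b$, every $e^{\ell_\theta}$ is an e-variable (Turner, Ly and Grünwald, 2021), and
$$\chi=\frac{(\mu_a-\mu_b)^2}{(\mu_a+\mu_b)(2-\mu_a-\mu_b)}>0.$$
GHK report numerical evidence that a data-level specification is almost REGROW in this model. On solid $\Theta_1$ the gap is in fact unbounded, although it grows slowly: $\chi/2=0.08$ at $(0.3,0.7)$. Theorem 1 makes it bounded.

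**Example 2 [Independence].** Test independence in a two-way table under multinomial sampling, so that $t$ consists of row and column indicators. Off the null, $\Sigma_\theta-\Sigma^0_\gamma$ is nonzero with zero diagonal blocks, and so has a positive eigenvalue. By Appendix B.2, case (a) applies. Every batch size loses a linear amount of evidence, whereas Theorem 1 loses a constant.

## 4 Earlier and Related Work

**Optimal e-variables for exponential families.** Grünwald, Lardy, Hao, Bar-Lev and de Jong (2024) relate the e-variable property of $e^{\ell_\theta}$ to the ordering of $\Sigma_\theta$ and $\Sigma_\gamma^0$. Hao and Grünwald (2024) expand the growth of four particular constructions. Their conditional e-variable is asymptotically optimal, but usually not an e-process. They also find the trace term and the linear loss for the sequential plug-in construction. The attainability in Theorem 2(b) is essentially their calculation. What Theorem 2 adds is the lower bound over all specifications and batch sizes, and the characterization (c).

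Corenflos (2026) gives a Gaussian problem in which every e-process in the data filtration loses order $\log\log n$. This already shows that bounded loss can fail without coarsening.

**Coarser filtrations.** Invariant reductions give test martingales (Lai, 1976), which are growth-optimal for amenable groups (Pérez-Ortiz et al., 2024). Conformal testing uses randomized coarsenings (Vovk, 2024), and can succeed where supermartingales in the data filtration are powerless (Ramdas et al., 2022). Ram and Ramdas (2026) determine optimal growth rates to first order for general i.i.d. nulls. We know of no earlier general construction of a test martingale with bounded loss in the absence of a group or a cut.

**Methods.** Lemma 1 below is a sequential form of the residual sampling used in maximal couplings. The use of Laplace noise, and the moment bound for composing many small perturbations, are borrowed from differential privacy (Dwork and Roth, 2014; Mironov, 2017). The information bound in Appendix B is standard in universal coding (Clarke and Barron, 1994).

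## 5 Discussion and Open Problems

By Ville's inequality, rejecting once $S_n\ge1/\alpha$ has level $\alpha$ under any stopping rule. To multiply the stopped value into a later study, the stopping time should depend only on the record $W$. Fixed times and threshold crossings qualify. The same proviso applies to the $t$-test.

Theorem 1 is an existence result, and our constants are far too large for practical use. We have not shown that randomization can be avoided, or that $C$ stays bounded as $\Theta_1$ approaches the null. Curved nulls also remain open, because the padding step relies on an exact sufficient statistic.

# Appendix

## A Proof of Theorem 1

After two lemmas (A.1, A.2), we construct and analyse one *run* of the procedure (A.3, A.4). In A.5 we join runs together.

### A.1 Padding

A *reference* draws $W_j$, for $j\ge n_0$, from a positive density $\mathsf r_j(\cdot\mid W^{j-1},T_j)$. A *proposal* computes $W_j^*$ from $Y^j$ and random numbers until it is killed at a stopping time $\tau$. It is *alive at $j$* if $\tau>j$.

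**Lemma 1.** *Let $\alpha<1$. Suppose that, under one null distribution and for every $j\ge n_0$, the law of $(W^{*j},T_j)$ restricted to $\{\tau>j\}$ is at most $\alpha$ times the reference law of $(W^j,T_j)$. Then there is a record $W$, equal to $W^*$ before $\tau$, for which $(W^j,T_j)$ has the reference law under every null distribution. From time $\tau$ on, $W_j$ is drawn from a density at most $\mathsf r_j/(1-\alpha)$.*

*Proof.* Let $\alpha_j\le\alpha$ be the density of the restricted law relative to the reference law. It is the same for all null distributions, because their likelihood ratios are functions of $T_j$. Put $\bar\alpha_j=\int\alpha_j\mathsf r_j\,dw_j$. For $j\ge\tau$, draw $W_j$ from $\mathsf r_j(1-\alpha_j)/(1-\bar\alpha_j)$.

Suppose $(W^{j-1},T_{j-1})$ has the reference law. Since $Y_j$ is independent of it, so does $(W^{j-1},T_j)$. The part of this law on $\{\tau\le j\}$ has relative density $1-\bar\alpha_j$, which becomes $1-\alpha_j$ after the draw. The part on $\{\tau>j\}$ supplies the remaining $\alpha_j$. ∎

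### A.2 Masking

**Coordinates.** The mixed parameters $(\delta,\gamma)$ range over a product of open convex sets (Barndorff-Nielsen, 1978). With $\psi_\gamma(\delta)=\min_\beta\{\psi(\beta,\delta)-\beta\cdot\gamma\}$, we have
$$K=\delta\cdot\nabla\psi_\gamma(\delta)-\psi_\gamma(\delta)+\psi_\gamma(0).$$
The Hessian of $\psi_\gamma$ is positive definite, so $K$ has positive derivative along rays in $\delta$. Hence $\theta=(\kappa,\gamma)$, with $\kappa=K\delta/\|\delta\|_2$, is a smooth coordinate system on $\Omega$ in which $K$ does not depend on $\gamma$.

We write $\theta+\eta=(\kappa,\gamma+\eta)$ and $\bar x(\theta)=\mathbf E_\theta x$. The sum of $x$ over a string is $X(\cdot)$, and $|\cdot|$ is the $\ell^1$ norm.

**Scales.** Fix compact sets $\Theta^\circ\subset\Theta'\subset\Theta''\subset\Omega$, each in the interior of the next. Let $n_0$ be a power of two and $n_k=2^kn_0$. *Epoch $k$* is the time interval $(n_k,n_{k+1}]$. With $n=n_k$, put
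$$\lambda=n^a,\quad \sigma=\frac{\lambda^2}{\sqrt n},\quad s=\frac{\lambda^4}{\sqrt n},\quad \varepsilon=\frac{\lambda^5}{\sqrt n},\quad b=\lambda^3\sqrt n,\quad m=n^{1/3}.$$
We round $\lambda,b,m$ to powers of two, and add a subscript $k$ when needed. Each epoch is divided into *blocks* of length $b$.

Constants $c,C$, including exponents in $\lambda^C$, depend only on the model and the compact sets. We first choose $a>0$ small, and then $n_0$ large.

A string of length $j\le b$ is *balanced* for $\tilde\theta\in\Theta'$ if each coordinate of $X-j\bar x(\tilde\theta)$ is at most $\lambda\sqrt b$ in absolute value. On such a string, Taylor expansion gives, for $|\theta'-\tilde\theta|\le3\varepsilon$,
$$|\log(p_{\theta'}/p_{\tilde\theta})|+|\log(p^0_{\gamma'}/p^0_{\tilde\gamma})|\le C(\varepsilon\lambda\sqrt b+b\varepsilon^2)=o(1).\tag{3}$$

**Lemma 2.** *Let $\tilde\theta\in\Theta'$, $|\eta|\le\varepsilon$, and $\mathbf e\in\mathbb R^{d+r}$ with $|\mathbf e|\le C_*$. Put $q=p_{\tilde\theta}$, $q'=p_{\tilde\theta+\eta}$ and $g=\eta\cdot\partial_\gamma\bar x(\tilde\theta)$. For $n$ large, depending on $C_*$, there is a randomized online map from $Y^b$ to $V^b$, which may declare failure, with these properties.*

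*(i) It first draws an offset $O$, whose law depends only on $n$. The offset determines an interval, the* burst*, which ends before time $b$. Outside it $V_j=Y_j$. Each $j$ lies in the burst with probability at most $n^{-1/7}$.*

*(ii) Until failure, $Y^j$ and $V^j$ are balanced. The displacement $X(V^j)-X(Y^j)$ is within $C\log\lambda$ of the segment $[0,bg]$ during the burst, and within $C_0$ of $bg+\mathbf e$ after it. These constants do not depend on $C_*$.*

*If the input is i.i.d. $q$, then moreover:*

*(iii) Failure has probability at most $e^{-c\lambda}$. Given $O$, the density of $V^j$ is at most $2q(v^j)$ at every $v^j$ that can be produced without failure.*

*(iv) The density $\Lambda$ of $V^b$ relative to $(q')^{\otimes b}$ satisfies $\mathbf E[\Lambda(V^b)^{\lambda^2};\text{no failure}]\le1+Cb/n$.*

*Proof.* **The map.** Let $h=\eta\cdot\partial_\gamma\log p_\theta$, evaluated at $\tilde\theta$. Then $\mathbf E_qh=0$, $\mathbf E_q[hx]=g$ and $|h|\le C\varepsilon(1+|x|)$. Put
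$$\mathcal C=\{|x|\le C_1\log\lambda\},\qquad \bar h=(h-\mathbf E_q[h\mid\mathcal C])1_{\mathcal C}.$$
Since $x$ has exponential tails and $b\varepsilon\asymp\lambda^8$, we can fix $C_1$ so that $b\|h-\bar h\|_{L^2(q)}\le1$.

Choose affinely independent support points $x_0,\dots,x_{d+r}$ of $x(Y)$. Let $\|\cdot\|$ be the $\ell^1$ norm in the basis $(x_i-x_0)$. The sets $A_i=\{\|x-x_i\|\le1/8\}$ lie in $\mathcal C$ and have $q(A_i)\ge c$.

Let $N=\lambda^{10}$, and draw $O$ uniformly from $\{0,\dots,b-Nm-1\}$. The burst consists of $N$ consecutive windows of length $m$, starting after time $O$. In each window, one uniformly random position is *probed*. Only probed outcomes may be changed. The *state* is the displacement so far, computed with $x$ rounded to the grid $N^{-1}\mathbb Z^{d+r}$. It is within $C$ of the true displacement.

Group the probes into $J=\lambda^9$ slots of $\lambda$ probes each. The target of slot $l$ is $(l/J)bg+\mathbf e$.

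- At the first probe of a slot, apply the maximal coupling that turns $q$ into $q(1+b\bar h/J)$. This is a density because $|b\bar h/J|\le C(\log\lambda)/\lambda$. All changes are within $\mathcal C$.
- At the other probes, do nothing if $\|\text{state}-\text{target}\|\le d+r$. Otherwise, take the first coordinate $i$ of this difference with absolute value at least $1$. Let $(A,A')$ be $(A_i,A_0)$ if that coordinate is positive, and $(A_0,A_i)$ if it is negative. If the outcome lies in $A$, replace it by a draw from $q(\cdot\mid A')$.

Each replacement of the second kind lowers the distance to the target by at least $1/2$. Declare failure if a slot ends at distance greater than $d+r$. Until failure, the distance after the first probe of a slot is $O(\log\lambda)$. Each later probe has probability at least $c$ of making a needed replacement, so this failure has probability at most $e^{-c\lambda}$. This proves the displacement bounds in (ii). Part (i) holds because $Nm/b\asymp\lambda^7n^{-1/6}$.

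**Its average effect.** Let $\pi_k$ be the density, relative to $q$, of the output at probe $k$, and put $H=\sum_k(\pi_k-1)$. By construction, for some numbers $c_i$,
$$H=b\bar h+\sum_{i\ge1}c_i\Big(\frac{1_{A_i}}{q(A_i)}-\frac{1_{A_0}}{q(A_0)}\Big).$$
The expected final displacement is $\mathbf E_q[Hx]$, and by the above it equals $bg+O(1)$. Also $b\mathbf E_q[\bar hx]=bg+O(1)$. The vectors $\mathbf E_q[x\mid A_i]-\mathbf E_q[x\mid A_0]$ are within $1/4$ of the basis vectors. Hence $c_i=O(1)$, and $\|H-bh\|_{L^2(q)}\le C$.

**Its output law.** There are at most $\lambda^C$ states. Let $\mathbf P_k(v)$ be the matrix of densities, relative to $q$, for making a given state transition and emitting $v$ at probe $k$. Its entries are bounded, and $\mathbf E_q\mathbf P_k$ is a stochastic matrix.

Let $\mathcal G$ consist of these entries, the $\pi_k$, the coordinates of $x$, and $H-bh$. There are at most $\lambda^C$ such functions. Each has $L^2(q)$ norm at most $C$ and is bounded by $\lambda^C(1+|x|)$. Call a string *typical* if, for every interval $I$ and every $G\in\mathcal G$,
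$$\Big|\sum_{j\in I}(G(v_j)-\mathbf E_qG)\Big|\le\lambda\sqrt{|I|\vee m}.$$
By Bernstein's inequality, an i.i.d. string from $q$ satisfies this with half the right side, except with probability $e^{-c\lambda}$. The same holds for $q'$, under which the means shift by $O(\varepsilon)$. The map changes each sum by at most $\lambda^C\ll\sqrt m$. We also declare failure as soon as the input or the output becomes atypical. This completes (ii) and gives the first part of (iii).

Given $O$, the density of $V^b$ relative to $q^{\otimes b}$ is
$$\mathbf 1_0^{\top}\,\bar{\mathbf P}_1\cdots\bar{\mathbf P}_N\,\mathbf 1,$$
where $\mathbf 1_0$ indicates the initial state and $\bar{\mathbf P}_k$ is the average of $\mathbf P_k(v_j)$ over window $k$. For typical $v$, the absolute row sums of $\bar{\mathbf P}_k-\mathbf E_q\mathbf P_k$ are at most $\lambda^C/\sqrt m$. Expanding the product gives
$$1+\sum_k\frac1m\sum_{j\in\text{window }k}(\pi_k(v_j)-1)+O(\lambda^C/m).\tag{4}$$
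For a prefix, replace each unseen $\mathbf P_k(v_j)$ by its expectation. The same expansion then gives $1+o(1)$, which proves the rest of (iii).

Now average (4) over $O$. The $k$th term becomes an average of sample means of $\pi_k-1$ over intervals of length $b-Nm$. By typicality, each of these differs from the mean over the whole block by $O(\lambda\sqrt{Nm}/b)$. The density of $V^b$ relative to $q^{\otimes b}$ is therefore
$$1+b^{-1}\sum_jH(v_j)+O(\lambda^Cn^{-1/3}).$$
Taylor expansion gives $q'(v)/q(v)=1+\sum_jh(v_j)+O(\lambda^Cn^{-1/2})$. Since $H-bh$ lies in $\mathcal G$ and has mean zero, $|\Lambda-1|\le C\lambda/\sqrt b$ on typical strings.

Finally, expand $\Lambda^{\lambda^2+1}$ to second order around $1$, and use $\mathbf E_{q'}[\Lambda;\text{typical}]\le1$. The expectation in (iv) is at most
$$\mathbf E_{q'}[\Lambda^{\lambda^2+1};\text{typical}]\le1+(\lambda^2+1)e^{-c\lambda}+C\lambda^6/b\le1+Cb/n.\qquad∎$$

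### A.3 One run

Nothing is published before time $n_0$. At each time $j>n_0$, the record receives an outcome $V_j$. At each time $n_k$, it also receives $Z_k=(Z_k^\kappa,Z_k^\gamma)\in\mathbb R^{r+d}$. Let $\phi_\sigma(z)\propto e^{-|z|/\sigma}$ be the Laplace density in the relevant dimension, so that
$$\phi_\sigma(z+z')\le e^{|z'|/\sigma}\phi_\sigma(z).\tag{5}$$

**The reference and the bets.** Let $[\cdot]_k$ be the radial retraction onto the ball of radius $2\varepsilon_k$ around $Z_k$. If this ball is not contained in $\Theta''$, read both $p_{[\cdot]_k}$ and $p^0_{Z_k^\gamma}$ below as one fixed null density.

For a record $w$ up to time $j$, let $v^{(k)}$ denote its outcomes in epoch $k$, and put
$$\rho(w)=\mathbf E_\kappa\prod_{k:\,n_k\le j}\phi_{\sigma_k}(Z_k^\kappa-\kappa)\int\phi_{s_k}(\Gamma-Z_k^\gamma)\,p_{[\kappa,\Gamma]_k}(v^{(k)})\,d\Gamma.\tag{6}$$
Here $\kappa$ is uniform on a ball that contains the $\kappa$-range of $\Theta''$. With the $Z_k^\gamma$ treated as inputs, $\rho$ defines predictive densities for the $V_j$ and the $Z_k^\kappa$.

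The reference draws:

- $V_j$ from $p^0_{Z_k^\gamma}$ during epoch $k$;
- $Z_k^\kappa$ from its $\rho$-predictive density;
- $Z_k^\gamma-T_{n_k}/n_k$ from $\phi_{\sigma_k}$.

Writing $k(i)$ for the epoch of time $i$, the capital
$$M_j=\prod_{n_0<i\le j}\frac{\rho(V_i\mid W^{i-1})}{p^0_{Z^\gamma_{k(i)}}(V_i)}$$
is thus a martingale under the reference.

**The proposal.** Let $\tilde X_{n_0}$ be $X(Y^{n_0})$ rounded to $\mathbb Z^{d+r}$. The proposal uses the first $n_0$ outcomes only through this value. Let $\tilde X_j=\tilde X_{n_0}+\sum_{n_0<i\le j}x(Y_i)$, and define
$$\bar x(\hat\theta_j)=\tilde X_j/j,\qquad\theta_k=\hat\theta_{n_k},\qquad L_j=jK(\hat\theta_j)-\tfrac r2\log j.$$
At time $n_k$, the proposal publishes $Z_k$, where $Z_k-\theta_k\sim\phi_{\sigma_k}$, and secretly draws $\eta_k\sim\phi_{s_k}$. In each block of epoch $k$, it applies Lemma 2 with $\tilde\theta=\theta_k$ and $\eta=\eta_k$.

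To specify $\mathbf e$, define the errors
$$\xi_j=\log M_j-(L_j-L_{n_0}),\qquad\Delta_j=\sum_{n_0<i\le j}\{t(V_i)-t(Y_i)\}-\sum_k\nu_k\eta_k.$$
Here $\nu_k$ is $b_k$ times the number of bursts in epoch $k$ that ended before $j$. Write $\ell_{\theta_k}=\omega\cdot x+\text{const}$. The $u$-part of $\omega$ is $\delta(\theta_k)$, which is bounded away from zero. For a block that starts after time $i$, let $\mathbf e$ have $t$-part $-\Delta_i$. Take its $u$-part parallel to $\delta(\theta_k)$ and such that $\omega\cdot\mathbf e=-\xi_i$.

Fix $c_0>0$ such that the $2c_0$-neighbourhood of $\Theta^\circ$ lies in $\Theta'$. The proposal is killed at the first time $\tau$ at which one of the following occurs.

1. $\theta_0$ is undefined, or is farther than $c_0$ from $\Theta^\circ$.
2. $|Z_k-\theta_k|>\lambda_k\sigma_k$ or $|\eta_k|>\varepsilon_k$.
3. In epoch $k$, $|\tilde X_j-j\bar x(\theta_k)|>\lambda_k\sqrt{n_k}$.
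4. The map of Lemma 2 declares failure.
5. The product of $\Lambda$ over the completed blocks of epoch $k$ exceeds $e^{1/\lambda_k}$.

**Tracking.** While the proposal is alive, rule 3 and a geometric sum give
$$|\hat\theta_j-\theta_k|\le C\lambda_k/\sqrt{n_k}\qquad\text{for all }j\ge n_k.\tag{7}$$
In particular, $\hat\theta_j\in\Theta'$.

Consider a time $j$ in a block that starts after $i$. The $\rho$-predictive density of $V_{i+1},\dots,V_j$ is a mixture over parameters within $3\varepsilon$ of $\theta_k$. So (3) gives
$$\log(M_j/M_i)=\sum_{i<l\le j}\ell_{\theta_k}(V_l)+o(1).$$
Next, $jK(\hat\theta_j)$ is the difference of two maximized log-likelihoods. The increment of each lies between the log-likelihoods of the new outcomes at the old and the new maximizer. So (3) also gives $L_j-L_i=\sum_{i<l\le j}\ell_{\theta_k}(Y_l)+o(1)$. Therefore
$$\xi_j=\xi_i+\omega\cdot(\text{displacement})+o(1).$$

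The $t$-part of $g$ is $\eta_k$. Moreover $\omega\cdot g=0$, because $\omega$ is the gradient of $K$ in mean coordinates and $K(\theta+\eta)=K(\theta)$. By Lemma 2(ii) and the choice of $\mathbf e$, both errors after a burst are bounded in terms of $C_0$ alone. Hence $|\mathbf e|\le C_*$ holds by induction, for a suitable fixed $C_*$. While the proposal is alive,
$$\max\{e^{|\xi_j|},|\Delta_j|\}\le\begin{cases}C&\text{outside bursts},\\ \lambda^C&\text{inside bursts}.\end{cases}\tag{8}$$

**Survival.** For $\theta$ in any compact $\Theta_1\subset\Omega$, and with constants that depend on $\Theta_1$, we claim that
$$P_\theta(n_k<\tau\le n_{k+1})\le Ce^{-c\sqrt{\lambda_k}}.\tag{9}$$
Condition on the past at time $n_k$, and suppose first that the outcomes of epoch $k$ are drawn from $p_{\theta_k}$. Rules 2–4 then apply with probability at most $Ce^{-c\lambda}$. For rule 5, Lemma 2(iv) bounds the $\lambda^2$-th moment of each partial product, on the event that no other killing has occurred, by $(1+Cb/n)^{n/b}\le C$. Markov's inequality and a union bound again give $Ce^{-c\lambda}$.

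If $|\theta-\theta_k|\le\lambda^{1/4}/\sqrt n$, the likelihood ratio of $\theta$ to $\theta_k$ over the epoch has second moment at most $e^{C\sqrt\lambda}$. Cauchy–Schwarz then transfers the bound to $P_\theta$. By Chernoff's bound, the opposite event has $P_\theta$-probability at most $Ce^{-c\sqrt\lambda}$. This proves (9).

Also $P_\theta(\tau=n_0)\to0$ as $n_0\to\infty$, uniformly on $\Theta^\circ$. So for large $n_0$,
$$P_\theta(\tau<\infty)\le1/2\qquad\text{for }\theta\in\Theta^\circ.\tag{10}$$

### A.4 The proposal is dominated by the reference

**Lemma 3.** *The hypothesis of Lemma 1 holds with $\alpha=n_0^Ce^{-cn_0}$.*

*Proof.* Fix $j\ge n_0$ and a null density $p^0$, under which $T_j$ has density $f$. We compare densities at $(W^j,T_j)=(w,\mathsf t)$. By (7), we need only consider $\mathsf t/j$ in a fixed compact set of means. Put
$$\Phi=\prod_{k:\,n_k\le j}\phi_{\sigma_k}(Z_k^\gamma-\mathsf t/j).$$

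**Step 1: the reference.** Its density equals
$$\frac{f(\mathsf t)\rho(w)}{M_j(w)}\ \mathbf E\Big[\prod_k\phi_{\sigma_k}(Z^\gamma_k-T_{n_k}/n_k)\ \Big|\ T_j=\mathsf t\Big],$$
where the expectation is over the data, with $w$ fixed. The conditional law of the data does not depend on the null parameter, so we compute it at $\gamma=\mathsf t/j$.

The conditional density of $Y_1$ is $p^0_\gamma(y)f^0_{\gamma,j-1}(\mathsf t-t(y))/f^0_{\gamma,j}(\mathsf t)$. By Condition 1 this is at most $Cp^0_\gamma(y)$. By exchangeability and the fixed sum, each coordinate of the $t(Y_i)$ has nonpositive conditional correlations across $i$. Thus
$$\mathbf E\big[\,|T_{n_k}/n_k-\mathsf t/j|\ \big|\ T_j=\mathsf t\big]\le C/\sqrt{n_k}.$$
By (5), Jensen's inequality and $\sum_k\lambda_k^{-2}\le1$, the reference density is at least
$$c\,f(\mathsf t)\rho(w)\Phi/M_j(w).\tag{11}$$

**Step 2: passing to the alternative.** Sufficiency and Condition 1 give
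$$p^0(Y^j)\le Cj^{d/2}f(T_j)\,p^0_{T_j/j}(Y^j).$$
While the proposal is alive, $p^0_{T_j/j}(Y^j)\le Ce^{-jK(\hat\theta_j)}p_\theta(Y^j)$ for every $\theta$ within $j^{-1/2}$ of $\hat\theta_j$. This ball has volume $cj^{-(d+r)/2}$, so
$$p^0(Y^j)\le Cj^df(T_j)\,e^{-L_j}\int_{|\theta-\hat\theta_j|\le j^{-1/2}}p_\theta(Y^j)\,d\theta.$$
Now $e^{-L_j}=e^{\xi_j-L_{n_0}}/M_j$ and $L_{n_0}\ge cn_0$. The density of the alive proposal is therefore at most
$$Cj^de^{-cn_0}\,\frac{f(\mathsf t)}{M_j(w)}\int F_\theta(w,\mathsf t)\,d\theta.\tag{12}$$
Here $F_\theta$ is the density of $(W^{*j},T_j)$ under $P_\theta$, weighted by $e^{\xi_j}$ and restricted to the event $\{\tau>j,\ |\theta-\hat\theta_j|\le j^{-1/2}\}$.

**Step 3: bounding $F_\theta$.** On this event, (7) gives $|\theta-\theta_k|\le C\lambda_k/\sqrt{n_k}$ whenever $n_k\le j$.

Take a completed block of epoch $k$, with input $y$ and output $v$. Let $\mathbf J$ be the Jacobian of the natural parameter with respect to $\theta$. The gradient of $\theta'\mapsto\log p_{\theta'}(y)-\log p_{\theta'+\eta_k}(v)$ is
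$$\mathbf J(\theta')^\top\{X(y)-b\bar x(\theta')\}-\mathbf J(\theta'+\eta_k)^\top\{X(v)-b\bar x(\theta'+\eta_k)\}.$$
For $\theta'$ between $\theta_k$ and $\theta$, Lemma 2(ii) shows that the two expressions in braces are $O(\lambda\sqrt b)$ and differ by $O(1+b\varepsilon^2)$. The Jacobians differ by $O(\varepsilon)$. So the gradient is bounded, and
$$\frac{p_\theta(y)}{p_{\theta_k}(y)}\le e^{C\lambda/\sqrt n}\,\frac{p_{\theta+\eta_k}(v)}{p_{\theta_k+\eta_k}(v)}.$$

Under $\theta_k$, the law of the block is $\Lambda(v)p_{\theta_k+\eta_k}(v)$ times a conditional law of its hidden variables given $v$. Under $\theta$, on our event, it is thus at most $e^{C\lambda/\sqrt n}\Lambda(v)p_{\theta+\eta_k}(v)$ times that same conditional law. Over one epoch, the exponential factors multiply to at most $e^{C/\lambda^2}$, and by rule 5 the factors $\Lambda$ multiply to at most $e^{1/\lambda}$. The product over all epochs is bounded.

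If a block is unfinished at time $j$, condition on its offset $O$. By Lemma 2(iii) and (3), its contribution is at most $Cp_{\theta+\eta_k}(v)$. For the noise terms, (5) gives
$$\phi_{\sigma_k}(Z_k-\theta_k)\,\phi_{s_k}(\eta_k)\le e^{C/\lambda_k}\,\phi_{\sigma_k}(Z^\kappa_k-\kappa)\,\phi_{\sigma_k}(Z_k^\gamma-\mathsf t/j)\,\phi_{s_k}(\gamma+\eta_k-Z_k^\gamma).$$
Also $|\theta+\eta_k-Z_k|\le2\varepsilon_k$, so $[\theta+\eta_k]_k=\theta+\eta_k$.

It remains to account for $T_j$. While the proposal is alive, $\tilde X_{n_0}$ takes at most $n_0^C$ values. Fix one, with $t$-part $\mathsf t_0$. On the event that it occurs, $T_{n_0}$ has a bounded sub-density by Condition 1, supported within $O(1)$ of $\mathsf t_0$. The proposal has no further dependence on $T_{n_0}$. By (8), our event implies
$$\mathcal A:\qquad|\gamma-\mathsf t/j|\le1,\qquad\Big|\mathsf t_0+\sum_it(v_i)-\sum_k\nu_k\eta_k-\mathsf t\Big|\le\Xi,$$
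and also $e^{\xi_j}\le\Xi$. Here $\Xi=\lambda^C$ if $j$ lies in a burst, and $\Xi=C$ otherwise. Both $\Xi$ and the $\nu_k$ are determined by $j$ and $O$.

Integrating out the hidden variables of the blocks now yields
$$F_\theta\le C\Phi\sum_{\tilde X_{n_0}}\mathbf E_O\Big[\Xi\int1_{\mathcal A}\prod_k\phi_{\sigma_k}(Z_k^\kappa-\kappa)\,\phi_{s_k}(\gamma+\eta_k-Z_k^\gamma)\,p_{[\kappa,\gamma+\eta_k]_k}(v^{(k)})\,d\eta_k\Big].$$

**Step 4: integrating out the nuisance parameter.** Substitute $\Gamma_k=\gamma+\eta_k$. The product becomes the integrand of (6), and $\gamma$ now appears only in $\mathcal A$. In the second constraint of $\mathcal A$, its coefficient is $\nu=\sum_k\nu_k$.

For $j\ge2n_0$ we have $\nu\ge j/4$. For all $j\ge n_0$, the set of $\gamma$ that satisfy $\mathcal A$ therefore has volume at most $C(\Xi n_0/j)^d$. By Lemma 2(i), $\mathbf E_O\Xi^{d+1}\le C+\lambda^Cn^{-1/7}\le C$. Hence
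$$\int F_\theta\,d\theta\le n_0^C\,j^{-d}\rho(w)\Phi.$$
The factor $j^{-d}$ cancels the $j^d$ in (12). Comparison with (11) proves the lemma. ∎

### A.5 Restarts

Let $c_1=\frac12\min_{\Theta''}K$. Fix $n_0$ so large that (10) holds and $1/(1-\alpha)\le e^{c_1/2}$ in Lemma 3. Apply Lemma 1. For the resulting record, $M$ is an exact martingale under every null distribution. Below, constants $C'$ may depend on $n_0$, and bounds under $P_\theta$ are uniform over a compact $\Theta_1\subset\Omega$.

By (8), there is a constant $C_2$, depending only on the construction, such that $c_1j-C_2\le\log M_j\le C_2j$ for $j<\tau$. End the run at
$$\zeta=\min\{j:\log M_j<c_1j-C_2\}.$$
This is a stopping time of the record, and $\zeta\ge\tau$.

From time $\tau$ on, each factor of $M$ has conditional expectation at most $e^{c_1/2}$, whatever the law of the data. Markov's inequality gives
$$P_\theta(\zeta>j\mid\tau)\le\exp\{C_2(1+\tau)-c_1j/2\}\qquad\text{for }j\ge\tau.$$
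Together with (9), this shows that $\mathbf E_\theta[\zeta;\tau<\infty]\le C'$.

We stake half of our capital on the run. Writing $K=K(\theta)$, we claim that for all $n\ge1$,
$$\mathbf E_\theta\Big[K\cdot(\zeta\wedge n)-\log\frac{1+M_{\zeta\wedge n}}2\Big]\le P_\theta(\zeta>n)\,\frac r2\log n+C'.\tag{13}$$
This is clear for $n\le n_0$, so let $n>n_0$. On $\{\tau\le n\}$, the integrand is at most $K\zeta+\log2$, which contributes at most $C'$. On $\{\tau>n\}$, we have $\log M_n=L_n-L_{n_0}+\xi_n$ and
$$L_n\ge\sum_{i\le n}\ell_\theta(Y_i)-C'\frac{|T_n-n\gamma|^2}{n}-\frac r2\log n-C'.$$
The quadratic term has bounded expectation. So does $|\xi_n|1_{\{\tau>n\}}$, by (8) and Lemma 2(i). Finally, $U_n=nK-\sum_{i\le n}\ell_\theta(Y_i)$ is a mean-zero martingale, so (9) gives
$$|\mathbf E_\theta[U_n;\tau>n]|=|\mathbf E_\theta[U_\tau;\tau\le n]|\le\sum_i\sqrt{C'i\,P_\theta(\tau=i)}\le C'.$$
This proves (13).

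Whenever a run ends, start a new one on fresh outcomes and fresh random numbers. Let $S_n$ be the product of the factors $(1+M)/2$ of all runs so far. Concatenation at stopping times preserves the martingale property, so (1) holds with equality.

Let the sets $\Theta^\circ$ used in successive runs increase, with interiors that exhaust $\Omega$. Repeat each set so often that the constant in (13) for run $i$, taken over its own $\Theta^\circ$, is $O(i)$.

Sum (13) over the runs, conditionally on their starting times. At most one run is in progress at time $n$, so
$$nK-\mathbf E_\theta\log S_n\le\frac r2\log n+\sum_iC_i'\,P_\theta(\text{run }i\text{ is started}).$$
A compact $\Theta_1$ lies in the $\Theta^\circ$ of all but finitely many runs. For those runs $C'_i=O(i)$, and by (10) each ends with probability at most $1/2$. The series is therefore bounded uniformly on $\Theta_1$. This proves Theorem 1. ∎

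## B Remaining Proofs

We use two facts. The first is that, uniformly on compact sets,
$$nK(\theta)-C\le\mathrm{GRO}_n(\theta)\le nK(\theta).\tag{14}$$
The upper bound holds because $\mathbf E_Q\log E\le D(Q\|P)$ whenever $\mathbf E_PE\le1$. For the lower bound, average the constant $1$ with the e-variable $p_\theta(Y^n)/\sup_{\gamma'}p^0_{\gamma'}(Y^n)$ of Wasserman et al. (2020). The logarithm of this average is always at least $-\log2$. When $T_n/n$ is near $\gamma$, it is at least $\sum_i\ell_\theta(Y_i)-C|T_n-n\gamma|^2/n-\log2$. The opposite event has exponentially small probability.

For the second fact, let $\theta$ have a bounded density and compact support in a $k$-dimensional coordinate slice of $\Omega$. Then
$$I(\theta;Y^n)\ge\tfrac k2\log n-C.\tag{15}$$
Indeed, a truncated maximum likelihood estimator has mean squared error $O(1/n)$, and the Gaussian maximizes entropy for a given second moment.

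### B.1 Section 2

**Proof of Corollary 1.** (a) Theorem 1 and (14) give $R_n^*\le R_n(S)\le\frac r2\log n+C$. For the converse, take $\theta$ uniform on an $r$-dimensional ball in $\Theta_1$ on which $\gamma$ is constant. Let $Q$ be the Bayes marginal of $Y^n$. Every e-variable satisfies
$$\mathbf E_Q\log E\le D(Q\|P^0_\gamma)=n\mathbf EK(\theta)-I(\theta;Y^n).$$
Now apply (14) and (15).

(b) Let $Q$ be the Bayes marginal of the given prior. Let $\bar P$ be the null mixture with a uniform prior on a compact neighbourhood of the range of $\gamma$. Restricting this mixture to a ball of radius $cn^{-1/2}$ around $\gamma$, and using Jensen's inequality and (2), gives $\mathbf E_\theta\log(p^0_\gamma/\bar p)(Y^n)\le\frac d2\log n+C$. With (15) for $k=d+r$, we obtain
$$D(Q\|\bar P)\le n\mathbf EK(\theta)-\tfrac r2\log n+C.$$
This bounds the GRO value from above, and Theorem 1 matches it. ∎

### B.2 Section 3

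**Proof of Theorem 2.** For almost every past, the next factor is an e-variable for all null parameters simultaneously. This holds for a countable dense set of parameters, and extends to the rest by Fatou's lemma.

(a) It follows that $\mathbf E_\theta\log S_n\le(n/B)\,\mathrm{GRO}_B(\theta)$. By (14), it suffices to show that $\mathrm{GRO}_B(\theta)<BK(\theta)$.

Suppose instead that e-variables $E^{(i)}$ for $B$ outcomes have $\mathbf E_\theta\log E^{(i)}\to BK(\theta)$. By Pinsker's inequality, the sub-densities $E^{(i)}p^0_\gamma$ converge to $p_\theta$ in $L^1$. Along a subsequence, $E^{(i)}\to\prod_{l\le B}e^{\ell_\theta(Y_l)}$ almost everywhere. Fatou's lemma gives $(\mathbf E_Pe^{\ell_\theta})^B\le1$ for every null $P$, a contradiction.

(b) Let $P_z$ be $P^0_\gamma$ with its natural parameter shifted by $z$. Then
$$\log\mathbf E_{P_z}e^{\ell_\theta}=\log\mathbf E_\theta e^{z\cdot t}-\log\mathbf E_{P^0_\gamma}e^{z\cdot t}.$$
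If $e^{\ell_\theta}$ is an e-variable, this is maximal at $z=0$, so $\Sigma_\theta\preceq\Sigma^0_\gamma$. Hence $\chi(\theta)\ge0$, with equality only if the two matrices agree.

Let $\bar\gamma_j$ be the mean of $t$ over the batches completed before time $j$. Replace it by a fixed value if it is undefined, or lies outside a fixed compact neighbourhood of the range of $\gamma$. Taylor expansion gives, uniformly on $\Theta_1$,
$$\mathbf E_\theta D(p^0_\gamma\|p^0_{\bar\gamma_j})=\frac{d-\chi(\theta)}{2j}+O(j^{-3/2}).\tag{16}$$
Let $\bar P$ have density $\prod_jp^0_{\bar\gamma_j}(y_j)$. Under $\bar P$, each batch is conditionally i.i.d. from a null distribution, so $\mathbf E_{\bar P}S_n\le1$.

Take $\theta$ uniform on a ball in $\Theta_1$, with Bayes marginal $Q$. By (2), (15) and (16),
$$\begin{aligned}\mathbf E_Q\log S_n\le D(Q\|\bar P)&=n\mathbf EK-I(\theta;Y^n)+\sum_{j\le n}\mathbf E\,D(p^0_\gamma\|p^0_{\bar\gamma_j})\\&\le n\mathbf EK-\frac{r+\mathbf E\chi}2\log n+C.\end{aligned}$$
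Since $\Theta_1$ is solid, $\mathbf E\chi$ can be made arbitrarily close to $\max\chi$. With (14), this gives the lower bound.

For attainability, use the factors $e^{\ell_{\bar\theta_j}(Y_j)}$. Here $\bar\theta_j=(\bar\kappa_j,\bar\gamma_j)$ is the maximum likelihood estimate from $Y^{j-1}$, replaced by a fixed point of $\Theta_1$ unless it lies in a small compact neighbourhood of $\Theta_1$. By (2) and Taylor expansion, the expected logarithm of the $j$th factor is
$$K(\theta)-\mathbf E_\theta D(p_\theta\|p_{\bar\theta_j})+\mathbf E_\theta D(p^0_\gamma\|p^0_{\bar\gamma_j})=K(\theta)-\frac{r+\chi(\theta)}{2j}+O(j^{-3/2}).$$
Thus $R_n(S)\le\frac12(r+\max\chi)\log n+C$.

(c) If $t$ is a cut, the first display in the proof of (b) vanishes identically. So every $e^{\ell_\theta}$ is an e-variable and $\chi=0$. The plug-in specification then has a bounded gap, by Corollary 1.

Conversely, suppose the gap is bounded. Parts (a) and (b) and Corollary 1 force $\Sigma_\theta=\Sigma^0_\gamma$ on $\Theta_1$. By analyticity, this holds on the whole model. For fixed $\delta$, the map $\gamma\mapsto\beta(\delta,\gamma)$ has Jacobian $\Sigma_\theta^{-1}$, so it differs from $\gamma\mapsto\beta(0,\gamma)$ by a constant. Shifting $\beta$ by $z$ therefore changes the mean of $t$ in the same way under $p_\theta$ as under $p^0_\gamma$. The two cumulant generating functions of $t$ have equal gradients, so they coincide. Hence $t$ is a cut. ∎
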